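# Chordal SLE$_\kappa$ explorations of quantum disks for every $\kappa\in(4,8)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwynne and Miller described the exploration of a quantum disk by chordal SLE$_6$ in quantum natural time, and conjectured that its Markov property extends to all $\kappa\in(4,8)$. We prove this conjecture, at all stopping times. We identify the boundary length process as an explicit Doob transform of two independent stable processes, and compute the law of its lifetime. The Markov property and the Doob transform structure are proved more generally for SLE$_\kappa$ weighted by a partition function with finitely many bulk and boundary marked points.

## 1. Introduction

Throughout, $\kappa\in(4,8)$ and
$$\gamma=\frac4{\sqrt\kappa},\quad Q=\frac2\gamma+\frac\gamma2,\quad \alpha=\frac\kappa4,\quad \theta=\frac\pi\alpha,\quad \beta=\frac4\gamma-\frac\gamma2,\quad a=Q-\beta .$$
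Note that $2a/\gamma=2-\alpha>0$. For a conformal map $g$, write $g\bullet\phi=\phi\circ g^{-1}+Q\log|(g^{-1})'|$. A *bead* means a single bead of a $\frac{3\gamma}2$-quantum wedge, equivalently a two-pointed quantum disk of weight $\frac{3\gamma^2}2-2$. For $\kappa=6$ it is the usual doubly marked quantum disk.

Let $\eta$ be an SLE$_\kappa$ from $0$ to $\infty$ on an independent surface $(\mathbb H,\phi,0,\infty)$, run in quantum natural time $u\in[0,S)$. We use the following notation.

- $L_u,R_u$ are the changes, since time $0$, of the left and right boundary lengths of the unexplored domain.
- $X_u$, the *exploration up to time $u$*, consists of $(L,R)|_{[0,u]}$ and the quantum surfaces (bubbles) cut off by then, each marked at its closing point. Stopping times refer to the filtration of $X$.
- $\mathcal W_u$ is the unexplored surface, decorated by its marked points and the rest of the curve.
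- $\mathbf P$, with expectation $\mathbf E$, is the law of $X$ on a $\beta$-quantum wedge.

Under $\mathbf P$, the processes $L$ and $R$ are independent and $\alpha$-stable with no upward jumps [DMS]. We normalize time so that $\mathbf E e^{\lambda L_u}=e^{u\lambda^\alpha}$.

### Previous results

For $\kappa=6$ and initial lengths $(\ell,r)$, Gwynne and Miller [GM1, Theorems 1.1, 1.2] proved that $\mathcal W_u$ is again a quantum disk. They also showed that, while the curve is running, $(L,R)|_{[0,u]}$ has density $(1+\frac{L_u+R_u}{\ell+r})^{-5/2}$ with respect to the killed stable pair. Their proof uses the locality of SLE$_6$. They conjectured the Markov property for beads for all $\kappa$, and proposed no formula for the density.

The closest later results that I know are these.

- For all $\kappa\in(4,8)$, [GM2] gives a Markov property for beads when the curve is parametrized by disconnected *area* and one conditions on areas.
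- Miller, Sheffield and Werner [MSW] treat the target-invariant explorations of CLE.
- Ang, Holden, Sun and Yu [AHSY] cut forested disks along the *entire* curve, and also treat multiple SLE. Their Theorem 1.4 makes the two sides conditionally independent given the length of the curve.
- Ang [A1] describes the *reverse* zipper for Liouville fields with arbitrary insertions, at stopping times depending only on the curve.
- Ang and Mithal [AM] prove a natural-time Markov property for *radial* SLE$_\kappa$ on a disk with one specific bulk insertion.
- The joint law of the two lengths of a bead is characterized through transforms [LG; RZ; AHS2, §3]. It is the Lévy measure of Le Gall's process of Brownian cone points. Da Silva, Powell and Watson [DPW] give it explicitly for $\kappa=6$, and note that it does not seem to be known in general.

An analogous Doob transform of Cauchy processes appears in flat JT gravity [A2].

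### Results

For $t,x,\ell,r>0$ define
$$f_t(x)=\frac{\sin\theta}{\pi}\sum_{n\ge1}(-1)^{n-1}\frac{\Gamma(n+1/\alpha)}{\Gamma(\alpha n)}\,\frac{x^{\alpha n-1}}{t^{\,n+1/\alpha}},\qquad H(\ell,r)=\int_0^\infty f_t(\ell)f_t(r)\,dt. \tag{1}$$
Both functions are finite and positive (Section 5). Let $\mathbb P_{\ell,r}$ be the law of a bead with boundary lengths $\ell,r$, decorated by an independent SLE$_\kappa$. We use the version that is continuous in $(\ell,r)$; see Sections 3 and 6. Let $\sigma$ be the exit time of $(\ell+L,r+R)$ from $(0,\infty)^2$.

**Theorem 1.** For every $\kappa\in(4,8)$ and all $\ell,r>0$, the following hold under $\mathbb P_{\ell,r}$.

(i) For every stopping time $\tau$, the law of $X_\tau$ restricted to $\{\tau<S\}$ has density
$$\frac{H(\ell+L_\tau,r+R_\tau)}{H(\ell,r)}\,\mathbf 1_{\tau<\sigma}$$
with respect to its law under $\mathbf P$. Given $X_\tau$ and $\tau<S$, the law of $\mathcal W_\tau$ is $\mathbb P_{\ell+L_\tau,r+R_\tau}$. In particular, given $(L,R)|_{[0,u]}$ and $u<S$, the bubbles are independent quantum disks whose lengths are the jump sizes, and they are independent of $\mathcal W_u$.

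(ii) The total natural time $S$ has density $f_t(\ell)f_t(r)/H(\ell,r)$. Hence $\mathbb P_{\ell,r}[S>t]\sim c_{\ell,r}\,t^{-1-8/\kappa}$ as $t\to\infty$. Given $S$, the processes $L$ and $R$ are independent.

(iii) $H$ is symmetric and homogeneous of degree $\alpha-4$, and
$$H(1,x)=\frac{|\sin\pi\alpha|}{2\pi|\cos\theta|\,\Gamma(\alpha-1)}\int_0^x(x-y)^{\alpha-2}\omega''(y)\,dy,\qquad \omega(y)=\frac{y^\alpha(y^2+2y\cos\theta+1)}{y^{2\alpha}+2y^\alpha\cos\pi\alpha+1}. \tag{2}$$
It is a function of $\ell+r$ if and only if $\kappa=6$, and then $H=\frac3{4\sqrt\pi}(\ell+r)^{-5/2}$.

Part (i) proves the conjecture of [GM1], and (iii) recovers their formula. The independence in (ii) is also reflected in the welding theorem of [AHSY].

We deduce Theorem 1 from a more general statement. Consider additional distinct marked points $x=(x_1,\dots,x_n)$, where $n\ge0$. Each $x_j$ is either in $\mathbb H$ (set $e_j=2$) or in $\mathbb R\setminus\{0\}$ (set $e_j=1$). The order of the boundary points and $0$ is fixed, and $dx$ is Lebesgue measure on such configurations. Fix real charges $q_1,\dots,q_n,q_\infty$ and put
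$$d_j=q_jQ-q_j^2/e_j,\qquad w_j=e_j-d_j .$$
Let $g_t$ be the Loewner map with $g_t(\eta(t))=0$ and $g_t(z)/z\to1$ at $\infty$. A *partition function* is a smooth function $Z(x)>0$ with two properties. First,
$$Z(\lambda x)=\lambda^{q_\infty(a+q_\infty)-\sum_jw_j}Z(x)\qquad(\lambda>0). \tag{3}$$
Second, $Z(g_t(x))\prod_j|g_t'(x_j)|^{w_j}$ is a local martingale for chordal SLE$_\kappa$ until the hull contains some $x_j$. Let $\mathrm{SLE}^Z_x$ be SLE$_\kappa$ weighted by this local martingale and run until that time. Its natural lifetime is again denoted by $S$.

The boundary marked points, including $0$ and $\infty$, cut $\partial\mathbb H$ into arcs $I_1,\dots,I_N$. Let $I_1$ and $I_2$ be the arcs immediately left and right of $0$. For $\boldsymbol\ell\in(0,\infty)^N$, let $\mathrm{LF}_x(\boldsymbol\ell)$ be the Liouville field with these charges and with arc lengths $\boldsymbol\ell$, defined in Section 3. The measure
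$$Z(x)\,\mathrm{LF}_x(\boldsymbol\ell)(d\phi)\,\mathrm{SLE}^Z_x(d\eta)\,dx \tag{4}$$
is dilation invariant. Let $M^Z(\boldsymbol\ell)$ be its quotient by dilations, a measure on decorated quantum surfaces, and let $H^Z(\boldsymbol\ell)$ be its total mass. Put $\Delta_u=(L_u,R_u,0,\dots,0)$, and let $\sigma$ be the exit time of $\boldsymbol\ell+\Delta$ from $(0,\infty)^N$.

**Theorem 2.** For every partition function $Z$, every $\boldsymbol\ell$, every stopping time $\tau$ and every measurable $F\ge0$,
$$M^Z(\boldsymbol\ell)\big[F(X_\tau,\mathcal W_\tau);\ \tau<S\big]=\mathbf E\Big[M^Z(\boldsymbol\ell+\Delta_\tau)\big[F(X_\tau,\cdot)\big];\ \tau<\sigma\Big]. \tag{5}$$
Consequently, whenever $0<H^Z(\boldsymbol\ell)<\infty$, Theorem 1(i) holds for the normalized measures with $H^Z$ in place of $H$.

Here are three examples.

- Beads correspond to $n=0$, $q_\infty=-a$ and $Z=1$.
- For SLE$_\kappa(\rho_1,\dots,\rho_n)$ with boundary force points, take $Z=\prod_j|x_j|^{\rho_j/\kappa}\prod_{i<j}|x_i-x_j|^{\rho_i\rho_j/(2\kappa)}$ [SW]. The charges are $q_j=\frac\gamma2+\frac{\rho_j}{2\sqrt\kappa}$ and $q_\infty=-a-\sum_j\frac{\rho_j}{2\sqrt\kappa}$.
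- For a multiple SLE partition function, take $q_j=\beta/2$ and $q_\infty=-a$.

Identity (5) needs no finiteness assumption, and I do not claim that $H^Z$ is always finite.

The proof transfers the stationarity of the wedge by modifying the field near the marked points, away from the hull. Uniform embedding and the change of insertions by reweighting are ideas from [AHS2]. The additional observation is that *conditioning on boundary lengths* is also a local, conformally invariant operation. The function $H$ is then determined by scaling and the behaviour of the killed stable process near $0$.

## 2. The wedge

Let $K_u$ be the closed hull and $g_u$ the centered Loewner map at natural time $u$. Put $\phi_u=g_u\bullet\phi$, and let $\nu_\phi$ be the quantum boundary length measure. We use the following facts about SLE$_\kappa$ on a $\beta$-wedge [DMS, Theorems 1.16, 1.18 and Corollary 1.19, numbered as in GM1].

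**(W1)** $L$ and $R$ are independent stable processes as above. Given them, the bubbles are independent quantum disks whose lengths are the jump sizes. Natural time is a continuous, strictly increasing function of capacity.

**(W2)** For fixed $u$, the surface $(\mathbb H,\phi_u,0,\infty)$ is a $\beta$-wedge independent of $X_u$. Independence holds because the decorated wedge is stationary and is a measurable function of its whole exploration. Thus $\mathcal W_u$ is a function of the increments and bubbles after time $u$; compare [GM1, Lemma 3.8].

**(W3)** $g_u$ maps $\overline{\mathbb H}\setminus K_u$ onto $\overline{\mathbb H}\setminus J$ for a compact interval $J\ni0$, and
$$\nu_\phi(K_u\cap\mathbb R_-)=-\inf_{[0,u]}L,\qquad \nu_{\phi_u}(J\cap\mathbb R_-)=L_u-\inf_{[0,u]}L .$$
The same holds on the right with $R$.

By (W1), natural time is a constant times $\lim_{\varepsilon\to0}\varepsilon^\alpha\#\{\text{bubbles of length}\ge\varepsilon\}$, and $(L,R)$ is the compensated sum of its jumps. This has two consequences.

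- *Local determination.* The exploration, up to the time the hull meets a given closed set, is determined by $\eta$ and the field off that set. This defines the exploration for locally absolutely continuous fields, and (W3) remains true for them.
- *Scaling.* Adding $\frac2\gamma\log b$ to the field multiplies lengths by $b$ and time by $b^\alpha$.

Dilations $z\mapsto\lambda z$ act on fields by $\bullet$, and also on points and curves. Call $\chi\ge0$ a *gauge* if $\int_0^\infty\chi(\lambda\,\cdot)\,d\lambda/\lambda=1$. Let $\mu$ be a $\sigma$-finite invariant measure and $F\ge0$ an invariant function. Then $\mu[F\chi]$ does not depend on the gauge: insert the integral of a second gauge and use Fubini's theorem. This number defines the *quotient* of $\mu$.

Let $\mathfrak m$ be the law of $h+c-\beta\log|\cdot|$. Here $h$ is the free boundary GFF on $\mathbb H$ with mean zero on the unit semicircle, and $c$ has Lebesgue measure as its law. The measure $\mathfrak m$ is invariant under dilations and under adding constants.

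**Lemma 3.** For a bounded stopping time $\tau$, the law of $(X_\tau,\phi_\tau)$ under $\mathfrak m\otimes\mathrm{SLE}_\kappa$ is $\mathbf P[X_\tau\in\cdot]\otimes\mathfrak m$.

*Proof.* Let $\psi$ be a wedge in the circle-average embedding. Let $\mu$ be the law of $\lambda\bullet\psi$, with $\lambda$ sampled independently from $d\lambda/\lambda$. We first check that $\mu=\mathfrak m/a$.

Under both measures the lateral part of the field is that of $h$, independent of the radial part. Let $Y_s$ be the average of the field on $\{|z|=e^{-s}\}$ minus $Qs$. Dilations shift $Y$ in time. For $\psi$, we have $Y_s=B_{2s}-as$ for $s\ge0$, with $B$ a standard Brownian motion, and $Y_s>0$ for $s<0$.

So under $\mu$ restricted to $\{Y_0<0\}$, the law of $Y_0$ is the occupation measure $dy/a$, and the later increments form an independent drifted Brownian motion. The law of the wedge as a surface is invariant under adding constants [DMS, Proposition 4.7], so the restriction can be dropped. By shift invariance, the same description holds from any starting time. This identifies $\mu$ with $\mathfrak m/a$.

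The exploration commutes with dilations. Hence (W2) gives the lemma for deterministic $\tau$, and then for $\tau$ with countably many values.

In general, take such stopping times $\tau_k\downarrow\tau$, so that $\phi_{\tau_k}\to\phi_\tau$ as distributions. For an event $A$ determined by $X_\tau$, Fatou's lemma gives
$$\mathfrak m\otimes\mathrm{SLE}_\kappa[F(\phi_\tau);A]\le\mathbf P[A]\,\mathfrak m[F]$$
for nonnegative continuous functions $F$ of finitely many pairings $(\phi,\rho_i)$. If $\int\rho_1\ne0$, then $\mathfrak m$ is finite on sets where $(\phi,\rho_1)$ is bounded. So the inequality extends to all measurable $F\ge0$.

Let $\chi$ indicate that the point at quantum length $1$ to the right of $0$ lies in $[1,e)$. Both $\chi(\phi)$ and $\chi(\phi_\tau)$ are gauges, so the two sides are equal and finite for $F=\chi$. The two measures therefore agree on $\{\chi=1\}$ and on its dilates, hence everywhere. ∎

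## 3. Liouville fields with prescribed lengths

Put $x_\infty=\infty$. Call a relatively open set $O\subset\overline{\mathbb H}\cup\{\infty\}$ *admissible* if it has piecewise smooth boundary, contains all the $x_j$ including $\infty$, and satisfies $0\notin\overline O$. Let $h^O$ be the GFF on $O$, free on $O\cap\partial\mathbb H$ and zero on the rest of the boundary. Let $G_O$ be its covariance, renormalized on the diagonal by
$$G_O(x_j,x_j)=\lim_{z\to x_j}\Big(G_O(x_j,z)+\tfrac2{e_j}\log|z-x_j|\Big),\qquad G_O(\infty,\infty)=\lim_{z\to\infty}\big(G_O(\infty,z)-2\log|z|\big).$$

Under $\mathfrak m$ we have the Markov decomposition $\phi=\phi^O+h^O$ into independent terms. An *$O$-datum* is a distribution $\psi$ such that $\psi+\beta\log|\cdot|$ is harmonic in $O$, including at $\infty$, with Neumann conditions on $\partial\mathbb H$. It comes with given lengths for the sets $I_i\setminus O$. Thus $\phi^O$ is an $O$-datum. Write $\psi(\infty)=\lim_{z\to\infty}(\psi(z)+\beta\log|z|)$ and define
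$$V_O(\psi,x)=\exp\Big(\sum_jq_j\psi(x_j)+\frac12\sum_{i,j}q_iq_jG_O(x_i,x_j)\Big),$$
$$\mathsf N_O(\psi,x)=\text{law of }\ \psi+h^O+\sum_jq_jG_O(\cdot,x_j).$$
In these two formulas the sums include the index $\infty$.

We now disintegrate $\mathsf N_O$ at *every* value of $\Lambda(\phi)=(\nu_\phi(I_i))_{i\le N}$. Choose smooth functions $b_1,\dots,b_N\ge0$ of unit Dirichlet norm, with disjoint compact supports in $O$ avoiding the marked points. We require that $b_i$ is nonzero somewhere on $I_i$ and vanishes on the other arcs. Call these *bumps*.

Under $\mathsf N_O$, write $\phi=\phi^\circ+\sum\xi_ib_i$, where $\xi$ has the standard Gaussian density $\mathsf n$ and is independent of $\phi^\circ$. Let $T(s)=\Lambda(\phi^\circ+\sum s_ib_i)$. When finite, $T_i$ is a smooth function of $s_i$ alone, with positive derivative. Set
$$\mathsf N_O(\psi,x;\boldsymbol\ell)[F]=\mathbb E\Big[\frac{\mathsf n(s)}{\det DT(s)}\,F\Big(\phi^\circ+\sum_is_ib_i\Big)\Big],\qquad s=T^{-1}(\boldsymbol\ell). \tag{6}$$
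The integrand is $0$ if $\boldsymbol\ell$ is not in the range of $T$. This measure is carried by $\{\Lambda=\boldsymbol\ell\}$. By a change of variables, its integral over $\boldsymbol\ell$ is $\mathsf N_O$ restricted to finite lengths.

**Lemma 4.**

(a) The measure (6) is finite and does not depend on the bumps.

(b) Let $U\subset O$ be admissible, and let $h^O=h^{O,U}+h^U$ be the Markov decomposition. For every $O$-datum $\psi$ and every $\boldsymbol\ell$,
$$V_O(\psi,x)\,\mathsf N_O(\psi,x;\boldsymbol\ell)=\mathbb E\big[V_U(\psi+h^{O,U},x)\,\mathsf N_U(\psi+h^{O,U},x;\boldsymbol\ell)\big].$$

(c) Let $g$ be the centered Loewner map of a hull disjoint from $\overline O$. Put $O'=g(O)$ and $\psi'=g\bullet\psi$. Let $\Delta$ be the vector of lengths of $\psi'$ outside $O'$ minus that of $\psi$ outside $O$. Then $g\bullet$ maps $\mathsf N_O(\psi,x;\boldsymbol\ell)$ to $\mathsf N_{O'}(\psi',g(x);\boldsymbol\ell+\Delta)$, and
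$$V_O(\psi,x)=V_{O'}(\psi',g(x))\prod_{j\le n}|g'(x_j)|^{d_j}.$$
The same holds for a dilation by $\lambda$, with $\Delta=0$ and an extra factor $\lambda^{q_\infty(a+q_\infty)}$ on the right.

*Proof.* (a) We have $T_i'(s_i)\ge e^{-C|s_i|}T_i'(0)$. So the mass is at most $C\,\mathbb E\prod_iT_i'(0)^{-1}$. Moreover $T_i'(0)\ge\frac\gamma2e^{-C|\xi_i|}\int b_i\,d\nu_\phi$, and multiplicative chaos has all negative moments [RV]. The mass is therefore finite.

Given two families of bumps, let $E$ be their joint linear span, and condition on the component of the field orthogonal to $E$. The remaining component has a smooth density $\varrho$ on $E$. If finite, $\Lambda$ is a smooth submersion on $E$. Parametrize its level set as a graph over the directions orthogonal to either family. In both cases (6) becomes the surface integral
$$\int_{\{\Lambda=\boldsymbol\ell\}}F\varrho\,\det(D\Lambda\,D\Lambda^{\mathsf T})^{-1/2}.$$

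(b) In $U$, the field $h^{O,U}$ is harmonic with covariance $G_O-G_U$. With $\zeta=\sum_jq_jh^{O,U}(x_j)$, this gives
$$V_U(\psi+h^{O,U},x)=V_O(\psi,x)\,e^{\zeta-\frac12\operatorname{Var}\zeta}.$$
By the Cameron–Martin theorem, the exponential weight shifts $h^{O,U}$ by $\sum_jq_j(G_O-G_U)(\cdot,x_j)$. This proves the identity without $\boldsymbol\ell$.

By (a), we may use the same bumps on both sides, supported in $U$. Then $\xi$ is a function of $h^U$ alone, so $\phi^\circ$ has the same weighted law on both sides. Formula (6) gives the identity for every $\boldsymbol\ell$.

(c) The field $h^O$, the off-diagonal Green function, the Dirichlet norm and quantum lengths are conformally invariant, and $g$ maps bumps to bumps. This gives the first claim. For $j\le n$,
$$\psi(x_j)=\psi'(g(x_j))+Q\log|g'(x_j)|,\qquad G_O(x_j,x_j)=G_{O'}(g(x_j),g(x_j))-\tfrac2{e_j}\log|g'(x_j)|.$$
The terms at $\infty$ are unchanged when $g(z)/z\to1$. A dilation decreases $\psi(\infty)$ by $a\log\lambda$ and $G_O(\infty,\infty)$ by $2\log\lambda$. ∎

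Define
$$\mathrm{LF}_x(\boldsymbol\ell)[F]=\mathfrak m\big[V_O(\phi^O,x)\,\mathsf N_O(\phi^O,x;\boldsymbol\ell)[F]\big], \tag{7}$$
and define $\mathrm{LF}_x$ in the same way without $\boldsymbol\ell$. By Lemma 4(b), these measures do not depend on $O$.

When $O$ is a union of small discs and half-discs, $V_O$ is the usual product of regularized vertex operators. So $\mathrm{LF}_x$ is the standard Liouville field. Its insertions are $\beta$ at $0$, $q_j$ at bulk points, $2q_j$ at boundary points, and $2Q-\beta+2q_\infty$ at $\infty$.

By (7), the law of the field outside $O$ is absolutely continuous with respect to its law under $\mathfrak m$. So the exploration is defined up to time $S$. By Lemma 4(c) and (3), the measure (4) is dilation invariant. As a gauge we use $\chi(\phi)=\vartheta(\log z_*)$, where $z_*$ is the quantum midpoint of $I_2$ and $\vartheta$ is a continuous probability density.

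## 4. Proof of Theorem 2

It suffices to treat bounded $\tau$. For the general case, apply the result to $\tau\wedge k$ on $\{\tau<k\}$ and let $k\to\infty$.

**Proposition 5.** For arbitrary charges, every $\boldsymbol\ell$ and every measurable $F\ge0$,
$$\int dx\ \mathrm{LF}_x(\boldsymbol\ell)\otimes\mathrm{SLE}_\kappa\Big[F(X_\tau,\phi_\tau,g_\tau(x))\prod_{j\le n}|g_\tau'(x_j)|^{w_j};\ \tau<S\Big]=\mathbf E\Big[\int dy\ \mathrm{LF}_y(\boldsymbol\ell+\Delta_\tau)[F(X_\tau,\cdot,y)];\ \tau<\sigma\Big]. \tag{8}$$

*Proof.* **Step 1: reduction to local $F$.** Regard both sides as measures on triples $(X_\tau,\phi,y)$. To a triple associate the interval $J\ni0$ whose left and right parts have $\nu_\phi$-lengths $L_\tau-\inf_{[0,\tau]}L$ and $R_\tau-\inf_{[0,\tau]}R$.

Let $U=U_\varepsilon(y)$ be the union of $\{|z|>1/\varepsilon\}$ and the discs or half-discs of radius $\varepsilon$ about the $y_j$. Let $A_\varepsilon$ be the event that their closures are disjoint from each other and from $J$, and that the closed bulk discs lie in $\mathbb H$. This event depends on $\phi$ only outside $U$.

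Both measures are carried by the increasing union of the $A_\varepsilon$ as $\varepsilon\downarrow0$. On the left, this follows from (W3). On the right, $\tau<\sigma$ means that
$$\ell_1+L_\tau>L_\tau-\inf_{[0,\tau]}L,\qquad \ell_2+R_\tau>R_\tau-\inf_{[0,\tau]}R. \tag{9}$$
(The infima are attained because there are no upward jumps.) So $J$ stops short of the neighbouring marked points.

It therefore suffices to prove (8) when $F$ vanishes off $A_\varepsilon$ and depends on $\phi$ only outside $U$. Indeed, these $\sigma$-fields increase to the full one as $\varepsilon\downarrow0$, and (10) below shows that the right side is $\sigma$-finite on each of them.

**Step 2: stationarity.** Put
$$D(\phi,y;\boldsymbol\ell')=V_U(\phi^U,y)\,\mathsf N_U(\phi^U,y;\boldsymbol\ell')[1].$$
This is finite, and is a.e. determined by the field outside $U$. By (7), the right side of (8) equals
$$\mathbf E\int dy\ \mathfrak m\big[F(X_\tau,\phi,y)\,D(\phi,y;\boldsymbol\ell+\Delta_\tau)\big]. \tag{10}$$
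We dropped $\{\tau<\sigma\}$ because on $A_\varepsilon$, positivity of $D$ forces (9).

Apply Lemma 3, and then substitute $y=g_\tau(x)$. By (W3), this is a bijection from configurations avoiding $K_\tau$ to configurations avoiding $J$. So (10) equals
$$\int dx\ \mathfrak m\otimes\mathrm{SLE}_\kappa\Big[F(X_\tau,\phi_\tau,g_\tau(x))\,D(\phi_\tau,g_\tau(x);\boldsymbol\ell+\Delta_\tau)\prod_{j\le n}|g_\tau'(x_j)|^{e_j};\ \tau<S\Big]. \tag{11}$$

**Step 3: freezing the hull.** Fix $x$ and $\eta$. Enumerate the admissible sets that are finite unions of rational discs, intersected with $\overline{\mathbb H}$, and a set $\{|z|>k\}$ with $k\in\mathbb N$. Suppose that $\tau<S$ and $(X_\tau,\phi_\tau,g_\tau(x))\in A_\varepsilon$. By compactness, some $O$ in the list satisfies
$$g_\tau^{-1}\big(\overline{U_\varepsilon(g_\tau(x))}\big)\subset O,\qquad \overline O\cap K_\tau=\emptyset .$$
Let $E_O$ be the event that we are in this situation and $O$ is the first such set.

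By local determination and (W3), the event $E_O$ is determined by $\psi=\phi^O$. On $E_O$, so are $X_\tau$ and $g=g_\tau$. They are the same functions of $\psi$ under $\mathfrak m$ and under $\mathrm{LF}_x(\boldsymbol\ell)$.

Condition on $\psi\in E_O$. Then $y=g(x)$, $O'=g(O)$, $\psi'=g\bullet\psi$ and $U\subset O'$ are deterministic. Under $\mathfrak m$, the conditional law of $\phi_\tau$ is that of $\psi'+h^{O'}$. Since $F$ depends on the field only outside $U$, Lemma 4(b) shows that the conditional expectation of $FD$ is
$$V_{O'}(\psi',y)\,\mathsf N_{O'}(\psi',y;\boldsymbol\ell+\Delta_\tau)[F(X_\tau,\cdot,y)].$$
By (W3) and Lemma 4(c), this equals
$$\prod_{j\le n}|g'(x_j)|^{-d_j}\ V_O(\psi,x)\,\mathsf N_O(\psi,x;\boldsymbol\ell)[F(X_\tau,g\bullet\phi,y)].$$
Multiply by $\prod_j|g'(x_j)|^{e_j}$ and integrate over $\psi\in E_O$. By (7), the result is the contribution of $E_O$ to the left side of (8). Summing over $O$ and integrating over $\eta$ and $x$ shows that (11) equals the left side of (8). ∎

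*Proof of Theorem 2.* Let $F(X,\phi,y)$ be invariant under dilations of $(\phi,y)$. Apply (8) to $F\,Z(y)\chi(\phi)$. The right side becomes the right side of (5).

On the left, for fixed $\phi$, the capacity time corresponding to $\tau$ is a stopping time of the curve. Apply Girsanov's theorem, localized at the exits of $g_t(x)$ from compact sets of configurations and at bounded capacity. On $\{\tau<S\}$, and for the curve up to time $\tau$, it gives
$$Z(g_\tau(x))\prod_j|g_\tau'(x_j)|^{w_j}\ \mathrm{SLE}_\kappa=Z(x)\,\mathrm{SLE}^Z_x .$$
So the left side is the integral of $F\,\chi(\phi_\tau)\mathbf 1_{\tau<S}$ against (4). The exploration commutes with dilations, so $\chi(\phi_\tau)$ is a gauge on the invariant event $\{\tau<S\}$.

This proves (5) when $F$ does not involve the remaining curve. By the domain Markov property, the image of that curve is an $\mathrm{SLE}^Z_{g_\tau(x)}$ given the field and the past. This gives (5) in general. ∎

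## 5. The functions $f$ and $H$

Let $p_t(y)=t^{-1/\alpha}p(t^{-1/\alpha}y)$ be the density of $L_t$ under $\mathbf P$, with $p_t=0$ for $t\le0$. Let $k_t(\ell,x)$ be the transition density of $\ell+L$ killed on leaving $(0,\infty)$. We use three standard facts [B, K, Zo].

- $p$ is smooth, $p'$ is bounded, and $p(y)+|yp'(y)|\le C(1+|y|)^{-1-\alpha}$.
- The first passage time of $L$ at $x>0$ has density $\frac xsp_s(x)$ and Laplace transform $e^{-xq^{1/\alpha}}$.
- With $\Phi(q)=q^{1/\alpha}$, one has $\int_0^\infty e^{-qt}p_t(y)\,dt=\Phi'(q)e^{-\Phi(q)y}-W_q(-y)$. The scale function $W_q$ vanishes on $(-\infty,0]$ and has Laplace transform $1/(\lambda^\alpha-q)$ for $\lambda>\Phi(q)$.

**Lemma 6.** For $\ell,t>0$, we have $\lim_{x\downarrow0}k_t(\ell,x)/x=f_t(\ell)>0$. Moreover
$$k_t(\ell,x)\le C_\ell\,x\,(t^{-1/\alpha}+t^{-2/\alpha}),\qquad f_t(\ell)\le C_\ell(1+t)^{-1/\alpha}. \tag{12}$$
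For $\lambda\ge0$ and $q>0$, the transform $\hat f_t(\lambda)=\int_0^\infty e^{-\lambda\ell}f_t(\ell)\,d\ell$ satisfies
$$\hat f_t(\lambda)=\frac{\sin\theta}\pi\int_0^\infty\frac{e^{-vt}v^{1/\alpha}}{\lambda^\alpha+v}\,dv,\qquad \int_0^\infty e^{-qt}\hat f_t(\lambda)\,dt=\frac{\lambda-q^{1/\alpha}}{\lambda^\alpha-q}. \tag{13}$$

*Proof.* Reverse time. The dual process $x-L$ reaches $0$ continuously, so the strong Markov property gives
$$k_t(\ell,x)=p_t(x-\ell)-\int_0^\infty\tfrac xs\,p_s(x)\,p_{t-s}(-\ell)\,ds.$$
By continuity in $\ell$, this is a transition density for every $\ell$. Therefore
$$\frac{k_t(\ell,x)}x=\frac{p_t(x-\ell)-p_t(-\ell)}x+\int_0^\infty\big(p_t(-\ell)-p_{t-s}(-\ell)\big)\frac{p_s(x)}s\,ds .$$
The first term is at most $Ct^{-2/\alpha}$ in absolute value.

The function $t\mapsto p_t(-\ell)$ is bounded and Lipschitz on $\mathbb R$, with derivative $O(t^{-1-1/\alpha})$ at infinity. Also $p_s(x)/s\le Cs^{-1-1/\alpha}$. So the integral is bounded uniformly in $x$ and $t$. For large $t$, splitting it at $s=t/2$ bounds it by $C_\ell t^{-1/\alpha}$. By dominated convergence, $k_t(\ell,x)/x$ tends to
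$$f^*_t(\ell)=p_t'(-\ell)+p(0)\int_0^\infty\big(p_t(-\ell)-p_{t-s}(-\ell)\big)s^{-1-1/\alpha}\,ds\ \ge0 .$$
This function is continuous and satisfies $f^*_t(\ell)=t^{-2/\alpha}f^*_1(t^{-1/\alpha}\ell)$. Since $|p_t'(-\ell)|\le C_\ell(1+t)^{-1/\alpha}$, the bounds (12) hold with $f^*$ in place of $f$.

Letting $x\to0$ in the passage time transform gives $p(0)\int_0^\infty(1-e^{-qs})s^{-1-1/\alpha}ds=\Phi(q)$. Hence
$$\int_0^\infty e^{-qt}f_t^*(\ell)\,dt=W_q'(\ell)-\Phi(q)W_q(\ell).$$
This gives the second formula of (13) for $f^*$ when $q<\lambda^\alpha$. Now use
$$\frac{\sin\theta}\pi\int_0^\infty\frac{v^{1/\alpha}\,dv}{(\lambda^\alpha+v)(q+v)}=\frac{\lambda-q^{1/\alpha}}{\lambda^\alpha-q}.$$
Uniqueness of Laplace transforms and scaling give the first formula of (13), and then the second for all $q$. The case $\lambda=0$ follows by monotone convergence.

The function $1/(\lambda^\alpha+v)$ is the Laplace transform of $\ell^{\alpha-1}E_{\alpha,\alpha}(-v\ell^\alpha)$, where the Mittag-Leffler function $E_{\alpha,\alpha}(z)=\sum_{n\ge1}z^{n-1}/\Gamma(\alpha n)$ is bounded on $\mathbb R_-$. Insert this in (13) and integrate term by term in $v$, which is allowed because $\alpha>1$. We obtain $f^*=f$.

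Finally, the Chapman–Kolmogorov equation and Fatou's lemma give $f_{2t}(\ell)\ge\int k_t(\ell,y)f_t(y)\,dy$. This is positive, because $f_t\not\equiv0$ and $k_t(\ell,\cdot)$ charges every interval of $(0,\infty)$. ∎

By (12), $t\mapsto f_t(1)$ is in $L^2$. Also $f_t(\ell)=\ell^{-2}f_{t\ell^{-\alpha}}(1)$. So $H$ is finite, positive, continuous, symmetric and homogeneous of degree $\alpha-4$.

*Proof of Theorem 1(iii).* Let $\Psi(\lambda,\mu)=\iint(1-e^{-\lambda\ell-\mu r})H(\ell,r)\,d\ell\,dr$. Put $A=\lambda^\alpha$ and $B=\mu^\alpha$. By (13) and Tonelli's theorem,
$$\Psi(\lambda,\mu)=\Psi(0,\mu)+\int_0^\infty\big(\hat f_t(0)-\hat f_t(\lambda)\big)\hat f_t(\mu)\,dt=\Psi(0,\mu)+\frac{\sin\theta}\pi\int_0^\infty\frac{Av^{1/\alpha-1}}{A+v}\cdot\frac{\mu-v^{1/\alpha}}{B-v}\,dv .$$
For $\mu=0$ this is a beta integral, giving $\Psi(\lambda,0)=\Psi(0,\lambda)=-\lambda^{2-\alpha}/(2\cos\theta)$. For $\mu>0$, use
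$$\mathrm{p.v.}\!\int_0^\infty\frac{v^{z-1}\,dv}{(A+v)(B-v)}=\frac\pi{A+B}\Big(\frac{A^{z-1}}{\sin\pi z}+B^{z-1}\cot\pi z\Big)\qquad(0<z<2,\ z\ne1)$$
at $z=1/\alpha$ and $z=2/\alpha$. This gives
$$\Psi(\lambda,\mu)-\Psi(0,\mu)=\frac1{A+B}\Big(\lambda\mu-\frac{\lambda^2}{2\cos\theta}+\frac AB\,\frac{\mu^2}{2\cos\theta}\Big).$$
Since $\cos\theta<0$, we conclude that
$$\Psi(\lambda,\mu)=\frac{\lambda^2+\mu^2-2\lambda\mu\cos\theta}{2|\cos\theta|\,(\lambda^\alpha+\mu^\alpha)}. \tag{14}$$

On the other hand, homogeneity gives
$$\Psi(\lambda,1)=\frac{\Gamma(\alpha-1)}{2-\alpha}\int_0^\infty H(1,x)(\lambda+x)^{2-\alpha}\,dx .$$
Continue both expressions analytically to $\mathbb C\setminus\mathbb R_-$, let $\lambda\to-y+i0$, and take imaginary parts. Writing $\mathcal I^s$ for the Riemann–Liouville integral of order $s$, we find
$$\mathcal I^{3-\alpha}H(1,\cdot)=\frac{|\sin\pi\alpha|}{2\pi|\cos\theta|}\,\omega .$$
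Since $\omega(0)=\omega'(0)=0$, we have $\omega=\mathcal I^{3-\alpha}\mathcal I^{\alpha-1}\omega''$. Injectivity of $\mathcal I^{3-\alpha}$ and continuity give (2).

By (2), $H(1,x)\sim Cx^{2\alpha-3}$ as $x\to0$, with $C>0$. A homogeneous function of $\ell+r$ must therefore have $\alpha=3/2$. In that case $\omega(y)=y^{3/2}/(1+y)$ and $\mathcal I^{1/2}\omega''(x)=\Gamma(5/2)(1+x)^{-5/2}$, which gives the stated formula. ∎

## 6. Proof of Theorem 1(i) and (ii)

Take $n=0$, $q_\infty=-a$ and $Z=1$. Write $M(\ell,r)$ for $M^Z(\ell,r)$, and put $M=\iint M(\ell,r)\,d\ell\,dr$. Under $M$, denote the two lengths by $\mathsf x,\mathsf y$.

The field $\mathrm{LF}$ has insertion $\beta$ at both $0$ and $\infty$. By [AHS2, Theorem 2.13], it is a constant times the law of the disk of weight $\frac{3\gamma^2}2-2$, dilated by an independent $\lambda$ with law $d\lambda/\lambda$. So $M$ is a multiple of the infinite measure on beads, decorated by an independent SLE$_\kappa$. By [AHS1, Lemma 2.16], $\mathsf x$ has law $C_0x^{\alpha-3}dx$ with $0<C_0<\infty$.

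Adding $\frac2\gamma\log b$ to the field preserves $\mathfrak m$ and multiplies $V_O$ by $b^{\alpha-2}$. Hence, for $G\ge0$,
$$M[G(\mathsf x,\mathsf y,S)]=b^{\alpha-2}M[G(b\mathsf x,b\mathsf y,b^\alpha S)]. \tag{15}$$
By Theorem 2, for all $\ell,r,t>0$ and every Borel set $\mathcal B\subset(0,\infty]$,
$$M(\ell,r)[S-t\in\mathcal B]=M\big[k_t(\ell,\mathsf x)\,k_t(r,\mathsf y);\ S\in\mathcal B\big]. \tag{16}$$

**The lifetime is finite.** We have $\int k_t(r,y)\,dr\le1$. So (16) and (12) give, for $t\ge1$ and any $K>0$,
$$\int_0^\infty M(\ell,r)[S>t]\,dr\le C_0\int_0^\infty k_t(\ell,x)x^{\alpha-3}dx\le C_\ell'\,t^{-1/\alpha}K^{\alpha-1}+C_0K^{\alpha-3}.$$
Let $t\to\infty$ and then $K\to\infty$. This shows $M[S=\infty]=0$. By (16), $M(\ell,r)[S=\infty]=0$ for every $(\ell,r)$.

**The law of the lifetime.** Apply (16) with $\mathcal B=(0,s]$, and then (15) with $b=s^{1/\alpha}$:
$$\frac1sM(\ell,r)[t<S\le t+s]=M\Big[\mathsf x\mathsf y\,\frac{k_t(\ell,b\mathsf x)}{b\mathsf x}\,\frac{k_t(r,b\mathsf y)}{b\mathsf y};\ S\le1\Big]. \tag{17}$$
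Let $c=M[\mathsf x\mathsf y;\,S\le1]$. It is positive, by (15) and the finiteness of $S$.

To see that $c$ is finite, choose $(\ell,r)$ such that $M(\ell,r)$ has finite mass, as almost every pair does. Choose $t$ at which the distribution function of $S$ is differentiable. By Fatou's lemma in (17) and Lemma 6, $c\,f_t(\ell)f_t(r)$ is at most this derivative. So $c<\infty$.

Now let $(\ell,r)$ be arbitrary. By (12), the right side of (17) is bounded uniformly in $s$ and locally uniformly in $t>0$. So the law of $S$ is absolutely continuous on $(0,\infty)$. Letting $s\to0$ in (17), dominated convergence gives
$$M(\ell,r)[S\in dt]=c\,f_t(\ell)f_t(r)\,dt .$$
Since $0<S<\infty$, the total mass of $M(\ell,r)$ is $cH(\ell,r)$.

**Identification of the conditional law.** The measures $M(\ell,r)/(cH(\ell,r))$ form a version of the conditional law of a decorated bead given its lengths. This version is continuous in $(\ell,r)$.

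To see this, let $0\le F\le1$ be a functional of the surface that is continuous under adding $\sum s_ib_i$ to the field. By (6), (7) and Fatou's lemma, both $M(\ell,r)[F]$ and $M(\ell,r)[1-F]$ are lower semicontinuous in $(\ell,r)$. Their sum $cH$ is continuous, so both are continuous. Thus $\mathbb P_{\ell,r}=M(\ell,r)/(cH(\ell,r))$.

**Conclusion.** Part (i) now follows from (5). The statement about bubbles follows from (W1), since the density and the conditional law of $\mathcal W_u$ depend only on $(L,R)$.

The density in (ii) was found above, and the tail follows from the first term of (1). Finally, by (i), for an event $\mathcal A$ determined by $X_u$ and for $t>u$,
$$\mathbb P_{\ell,r}[\mathcal A,\ S\in dt]=\frac{dt}{H(\ell,r)}\,\mathbf E\big[f_{t-u}(\ell+L_u)\,f_{t-u}(r+R_u);\ \mathcal A,\ u<\sigma\big].$$
The weight, including the indicator of $\{u<\sigma\}$, is a functional of $L$ times a functional of $R$. Letting $u$ run over the rationals below $t$ shows that $L$ and $R$ are independent given $S$. ∎

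The formula for $H$ also answers, for all angles in $(\pi/2,\pi)$, the question of Le Gall that [DPW] settled for $\theta=2\pi/3$.

**Corollary 7.** Let $\theta\in(\pi/2,\pi)$. Consider a planar Brownian motion whose coordinates have equal variances and correlation $-\cos\theta$. Time-change it by the inverse local time of the set of simultaneous running infima. The Lévy measure of the negative of the resulting stable process is a constant times $H(\ell,r)\,d\ell\,dr$, with $H$ given by (2) for $\alpha=\pi/\theta$.

*Proof.* By the mating-of-trees theorem [DMS, Theorem 1.9], the Brownian motion encodes a $\frac{3\gamma}2$-wedge. Its beads correspond, in order, to the intervals between simultaneous running infima. The two lengths of a bead are the decreases of the two coordinates over the corresponding interval. The beads form a Poisson process with intensity proportional to the bead measure, and we have shown that its length marginal is proportional to $H(\ell,r)\,d\ell\,dr$. ∎
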